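\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\TV}{Tot.Var.}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[2]{\smallskip\noindent\textsc{Step #1:} \emph{#2.}}

\begin{document}

\title[Failure of SBV regularity]{Failure of SBV regularity for admissible solutions of genuinely nonlinear hyperbolic systems with large variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

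\begin{abstract}
We prove that an admissible solution of a strictly hyperbolic, genuinely nonlinear system of conservation laws in one space dimension need not be a special function of bounded variation, even if its total variation is bounded uniformly in time. Our examples have Lipschitz initial data, small oscillation and only Lax shocks, and their derivative has a Cantor part on a set of times of almost full measure. Smallness of the total variation therefore cannot be dropped from the known $\SBV$ theorems for systems. We also show what survives without it: up to a countable set, the exceptional times are nowhere dense. The construction uses wave packets that reproduce themselves at larger and larger scales, and weak shocks that reshape a rarefaction wave of another family.
\end{abstract}

\maketitle

\noindent 2020 \textit{Mathematics Subject Classification:} 35L65, 35L67, 35B65.

\noindent\textit{Keywords:} hyperbolic systems; SBV regularity; Cantor part; large total variation.

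\section{Introduction and statements}

We study a system of $N$ conservation laws in one space variable,
\begin{equation}\label{eq:sys}
U_t+f(U)_x=0,
\end{equation}
with $f$ smooth on an open set $\Omega\subset\R^N$. The system is \emph{strictly hyperbolic} if $Df$ has real eigenvalues $\lambda_1<\dots<\lambda_N$. We write $r_i$ for unit right eigenvectors and $\ell_i$ for the dual basis. The system is \emph{genuinely nonlinear} if the $r_i$ can be oriented so that $\nabla\lambda_i\cdot r_i>0$ for all $i$.

\begin{definition}
The derivative of a $\BV$ function is the sum of an absolutely continuous part, a jump part and a \emph{Cantor part} \cite[\S 3.9]{AFP}. In one variable, the Cantor part is the singular part without atoms. The function belongs to $\SBV$ if the Cantor part is zero.
\end{definition}

\begin{definition}
An \emph{admissible solution} is a distributional solution $U\in C([0,1];L^1_{\loc}(\R))$ of \eqref{eq:sys}, with values in a compact subset of $\Omega$, such that $\TV U(t)<\infty$ for every $t$, and such that every approximate jump of $U$, with states $U^\pm$ and speed $\sigma$, satisfies the Lax inequalities
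\[
\lambda_i(U^+)<\sigma<\lambda_i(U^-)\qquad\text{for some }i.
\]
\end{definition}

For weak shocks of a genuinely nonlinear system, these inequalities are equivalent to Liu's condition.

Ambrosio and De Lellis \cite{ADL} discovered that entropy solutions of a uniformly convex scalar law are in $\SBV$ outside a countable set of times. Their theorem needs no smallness, nor does its extension to balance laws by Robyr \cite{Ro}. For systems, Dafermos \cite{DafFan} treated self-similar solutions. Bianchini and Caravenna \cite{BC} then proved the corresponding theorem for genuinely nonlinear systems, Bianchini and Yu \cite{BY} gave a version for general fluxes, and Ancona, Caravenna and Marson \cite{ACM} extended the theory to balance laws. Surveys can be found in \cite{DL,Bi}.

The results of \cite{BC,BY,ACM} concern solutions of small total variation, and their proofs use front tracking and the Glimm functional. The heuristic reason for the regularity uses neither. A Cantor part carries an infinite gradient, and in a genuinely nonlinear field an infinite gradient should at once spread out or become a shock. One may therefore expect every admissible $\BV$ solution to be in $\SBV$. To our knowledge this was undecided. We show that it is false.

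\begin{theorem}[Failure of $\SBV$ regularity]\label{T:main}
There exist a ball $\Omega\subset\R^{98}$, with centre $U_*$, and a constant $M$ with the following property. For every $\eps\in(0,1)$ there are a flux $f\in C^\infty$ satisfying
\begin{equation}\label{eq:unif}
|Df|+|D^2f|\le M,\qquad \lambda_{i+1}-\lambda_i\ge\frac1M,\qquad \nabla\lambda_i\cdot r_i\ge\frac1M\qquad\text{on }\Omega,
\end{equation}
and an admissible solution $U$ of \eqref{eq:sys} such that:
\begin{enumerate}
\item $U(0)$ is Lipschitz continuous and $\TV U(0)\le\eps$;
\item $|U-U_*|\le\eps$, and $\TV U(t)\le M$ for every $t\in[0,1]$;
\item $D_xU(t)$ has a nonzero Cantor part for all $t$ in a set of measure at least $1-\eps$.
\end{enumerate}
In particular $U\notin\SBV_{\loc}((0,1)\times\R)$.
\end{theorem}

Part of the regularity does persist for large solutions.

\begin{theorem}[$\SBV$ regularity at a generic time]\label{T:generic}
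Let $U$ be an admissible solution of a strictly hyperbolic, genuinely nonlinear system. There is $\delta_0>0$, depending only on $f$ and on the range of $U$, for which the following holds. Let $\mathcal E$ be the set of times at which the function $t\mapsto\TV U(t)$ has oscillation at least $\delta_0$. Then $\mathcal E$ is closed and nowhere dense, and $U(t)\in\SBV_{\loc}(\R)$ for all but countably many $t\notin\mathcal E$.
\end{theorem}

Thus the exceptional times are always negligible in the sense of Baire, while they can have almost full measure. Theorem~\ref{T:generic} follows quickly from \cite{BC} and the uniqueness theorem of Bressan and De Lellis \cite{BDL}. The main work of the paper is Theorem~\ref{T:main}.

\begin{remark}
The flux in Theorem~\ref{T:main} depends on $\eps$, and its third derivatives are not uniformly bounded. The solution is not the vanishing viscosity solution, which for our datum stays Lipschitz continuous. Some loss of uniqueness is unavoidable: by the proof of Theorem~\ref{T:generic}, a solution that locally agrees with the small-variation semigroup has only countably many exceptional times. Our systems carry no uniformly convex entropy, and we do not know whether Theorem~\ref{T:main} has an analogue for systems that do.
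\end{remark}

The proof combines two mechanisms. The first is that a weak shock changes the Riemann invariant of another family by a small amount. We use a pulse of amplitude $a$, containing one shock, to reshape a thin portion of a rarefaction wave. A second pulse restores the profile a little later. Repeating this at all scales maintains a Cantor part.

The second mechanism creates each pulse out of a constant state, through a cascade of oscillating wave packets issuing from one point. The cascade has variation of order one for a time comparable with the width of the pulse. That width is $a$ times the width of the reshaped portion, and this gain of a factor $a$ makes the cost summable over all scales.

The generation of waves by resonant oscillations goes back to Majda and Rosales \cite{MR}, and Joly, M\'etivier and Rauch \cite{JMR} showed that it can amplify the total variation. Non-uniqueness coming from infinitely small scales appears in \cite{Dep,Br03}. Fitting the nonlinearity to a prescribed configuration is a familiar way to build counterexamples, as in \cite{MS,Kr}. For pathological one-dimensional solutions obtained by convex integration, with no bound on the variation, see \cite{CVY,Kr}.

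The paper is arranged as follows.
\begin{itemize}
\item[\S\,\ref{S:upper}] We give the upper level argument for Theorem~\ref{T:main}, assuming two propositions.
\item[\S\,\ref{S:generic}] We prove Theorem~\ref{T:generic}.
\item[\S\,\ref{S:cascade}] We construct the cascade.
\item[\S\,\ref{S:switch}] We construct the pulse.
\end{itemize}

\section{Failure of $\SBV$ regularity for genuinely nonlinear fields}\label{S:upper}

\subsection{The system}
We write $z=(t,x)$. Let $n=48$ and $c_j=1+j/4800$ for $j=1,\dots,n$. The unknown is $U=(u,v,Y,Z)\in\R\times\R\times\R^n\times\R^n$, and $U_*=(2,0,0,0)$. The system is
\begin{subequations}\label{eq:model}
\begin{align}
u_t+\big(\tfrac12w^2+\tfrac34v^4+b_2(Y)\big)_x&=0,\qquad w\doteq u-v^3-b_1(Y),\label{eq:u}\\
v_t+\big(\tfrac12v^2+b_0(Y)\big)_x&=0,\label{eq:v}\\
(Y_j)_t+\big(c_jY_j+\tfrac\gamma2Y_j^2+h_j(-Z)\big)_x&=0,\label{eq:Y}\\
(Z_j)_t+\big(-c_jZ_j+\tfrac\gamma2Z_j^2+h_j(Y)\big)_x&=0.\label{eq:Z}
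\end{align}
\end{subequations}
Here $\gamma\in(0,1)$ is an absolute constant. The smooth maps $h$ and $b=(b_0,b_1,b_2)$ depend on a small parameter $\kappa$. In this section $C$ denotes absolute constants.

\begin{lemma}\label{L:flux}
Assume $|Dh|\le C\kappa$, $|D^2h|\le C$ and $\|b\|_{C^2}\le\kappa$. For small $\kappa$, \eqref{eq:unif} holds with a ball $\Omega$ and a constant $M$ independent of $\kappa$. Every Rankine--Hugoniot jump in $\Omega$ has the form $U^+-U^-=sr$, where $r$ is close to a coordinate vector, and its speed is close to the corresponding entry of the list $2,0,c_j,-c_j$. If $s<0$, the jump satisfies the Lax inequalities.
\end{lemma}

\begin{proof}
Near $U_*$ we have $|D^2f|\le C$ and $Df=\operatorname{diag}(2,0,c_j,-c_j)+O(|U-U_*|+\kappa)$. On a small ball, $Df$ and its averages therefore have separated eigenvalues, and eigenvectors close to the coordinate vectors $e_i$. Label the families by the coordinates. Each $\partial^2f_i/\partial U_i^2$ is identically $1$ or $\gamma$. Hence
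\begin{equation}\label{eq:pos}
\ell\cdot D^2f(r,r)\ge\gamma/2\qquad\text{for $\ell,r$ close to }e_i.
\end{equation}
Since $\nabla\lambda_i\cdot r_i=\ell_i\cdot D^2f(r_i,r_i)$, we obtain \eqref{eq:unif}.

A jump is an eigenvector of the average of $Df$ on $[U^-,U^+]$, with eigenvalue $\sigma$. For $\ell=\ell_i(U^-)$,
\[
(\lambda_i(U^-)-\sigma)\,\ell\cdot r=-s\int_0^1(1-\theta)\,\ell\cdot D^2f(U^-+\theta sr)(r,r)\,d\theta .
\]
By \eqref{eq:pos} this is positive when $s<0$. Exchanging the two states gives $\lambda_i(U^+)<\sigma$.
\end{proof}

\subsection{The cascade and the pulse}
The first proposition produces an arbitrary smooth forcing term out of the zero state, with bounds uniform in $\kappa$. Let
\[
\mathcal Q=\{|t-20|\le\tfrac1{20},\ |x-9.5|\le\tfrac1{20}\}.
\]

\begin{proposition}[Cascade]\label{P:cascade}
There is $\gamma\in(0,1)$ such that, for every small $\kappa>0$, there exist a smooth map $h$ with $|Dh|\le C\kappa$ and $|D^2h|\le C$, and weak solutions $(Y^p,Z^p)\in C(\R;L^1(\R))$ of \eqref{eq:Y}--\eqref{eq:Z}, indexed by $p\in[0,3]^4$, with the following properties.
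\begin{enumerate}
\item They vanish outside the cone $|x|\le2t$. Moreover $Y_j^p$ is supported in $|c_jt-x|\le11$, and $Z_j^p$ in $|c_jt+x|\le11$.
\item For $t>0$, each component $V$ satisfies $|V|\le C\kappa$, $V_x\le C/t$ and $\TV V(t)\le C/(1+t)$.
\item For every smooth function $\fb(z,p)$ supported in $\mathcal Q\times\R^4$ there is a smooth function $b$ such that
\[
b(Y^p(z))=\fb(z,p)\quad\text{on }\R^2\times[0,3]^4,\qquad \|b\|_{C^2}\le C_\kappa\|\fb\|_{C^2}.
\]
\item The map $h$ and all these functions $b$ vanish on the ball $|Y|\le\kappa/C$.
\end{enumerate}
\end{proposition}

The \emph{fan} with vertex $(t_*,x_*)$ is the solution $w=(x-x_*)/(t-t_*)$ of Burgers' equation. We call $t-t_*$ its \emph{age}. Let $\beta\in C_c^\infty(0,1)$ satisfy $\beta'\le1$ and $\int\beta=0$. For $\nu\in\R$, $\tau\ge0$ and $\delta>0$, the \emph{modified fan} $\widetilde w$ is defined at ages greater than $\tau$ by
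\begin{equation}\label{eq:modfan}
x=x_*+(t-t_*)\,\widetilde w-\tau\delta\,\beta\Big(\frac{\widetilde w-\nu}{\delta}\Big).
\end{equation}
It is a smooth solution of Burgers' equation and is increasing in $x$. It equals $w$ outside the \emph{tube} $\{\nu\le w\le\nu+\delta\}$, and it takes values in $[\nu,\nu+\delta]$ inside. Where $\beta'=1$, it is a fan whose age is smaller by $\tau$.

The second proposition joins $w$ and $\widetilde w$ across a short arc. A \emph{switch on} has $w$ on the left of the arc and $\widetilde w$ on the right. A \emph{switch off} has them in the opposite order. We denote the resulting function by $W$, and its right value minus its left value by $[W]$.

\begin{proposition}[Pulse]\label{P:switch}
Fix $\beta$, a number $\eta>0$ and a type of switch. Let $a>0$ be small enough, and put $\delta=a^5$, $\rho=100a^6$. Suppose
\begin{equation}\label{eq:param}
2\le\nu\le3,\qquad\tau\ge0,\qquad\tau+\eta\le A\le2 .
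\end{equation}
Let $z_0=(t_0,x_0)$ be the point of age $A$ on the edge $w=\nu$ of the tube, and set
\[
\bar z=(\bar t,\bar x)=z_0-(3\delta,0)-\rho\,(20,9.5).
\]
Then there exist a smooth arc $x=\Gamma(t)$, a function $v\in C(\R;L^1(\R))$, and smooth functions $\fb_0,\fb_1,\fb_2$ supported in $\mathcal Q$, with the following properties.
\begin{enumerate}
\item The arc crosses the tube once, during the time interval $[t_0-\delta,t_0]$. It satisfies $|\dot\Gamma|\le1$ and $|\Gamma-\bar x|\le11\rho$.
\item With the $\fb_i$ evaluated at $(z-\bar z)/\rho$, one has on $\R^2$
\begin{equation}\label{eq:switch}
\begin{aligned}
v_t+\big(\tfrac12v^2+\fb_0\big)_x&=0,\\
(v^3+\fb_1)_t+\big(\tfrac34v^4+\fb_2\big)_x&=-\big([\tfrac12W^2]-\dot\Gamma[W]\big)\,dt\big|_\Gamma .
\end{aligned}
\end{equation}
\item The function $v$ vanishes unless $t>\bar t$ and $|x-\bar x|\le11\rho$. For $t>\bar t$ it satisfies $|v|\le2a$ and $v_x\le C/(\rho+t-\bar t)$.
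\item The $\fb_i$ do not depend on the vertex. As functions of $(z,\nu,A,\tau)$ they have smooth extensions, supported in $\mathcal Q\times\R^3$, which tend to zero in every $C^k$ as $a\to0$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{T:main}: upper level argument}
Fix $\kappa$ so small that Lemma~\ref{L:flux} and Proposition~\ref{P:cascade} apply and $C\kappa\le\eps$.

\step{1}{The inductive scheme}
We construct functions $w_k$ on $[0,1]\times\R$. The function $w_k$ is obtained from $w_{k-1}$ by finitely many switches \emph{of level $k$}, all with the same amplitude $a_k$. For a switch $g$ we write $a_g$, $\rho_g$ and $z_g=(t_g,x_g)$ for the quantities $a$, $\rho$ and $\bar z$ of Proposition~\ref{P:switch}.

Let $\mathcal F$ be the set of the linear forms $t$, $x$ and $c_jt\pm x$. The \emph{strips} of $g$ are
\[
\{z:\ |L(z-z_g)|\le R_g\},\qquad L\in\mathcal F,\qquad R_g\doteq\rho_g/\sqrt{a_g}=100\,a_g^{11/2}.
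\]
For small $a_g$, the arc of $g$ lies in its strip with $L=x$. We shall maintain two conditions.
\begin{enumerate}
\item[(S)] For each $L\in\mathcal F$, the strips of distinct switches are disjoint.
\item[(C)] There are finitely many disjoint closed rectangles in the $(t,\mu)$-plane, called the \emph{cells} of level $k$. Each has a vertex $(t_*,x_*)$, with $0<t-t_*\le2^{1-k}$ on the cell. On the \emph{image} of the cell under $(t,\mu)\mapsto(t,x_*+\mu(t-t_*))$, the function $w_k$ equals the fan with this vertex. The image meets no strip of level at most $k$.
\end{enumerate}
Let $G_k$ be the union of the cells and $K_k$ the union of their images. We shall also have
\begin{equation}\label{eq:nested}
G_k\subset G_{k-1},\qquad K_k\subset K_{k-1},\qquad |G_{k-1}\setminus G_k|\le2^{-k}\eps\kappa .
\end{equation}
We start with no switches, with the single cell $G_0=[0,1]\times[2,2+\kappa]$ of vertex $(-1,0)$, and with
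\[
w_0(t,x)=\min\Big\{2+\kappa,\ \max\Big\{2,\frac{x}{1+t}\Big\}\Big\}.
\]

\step{2}{From level $k-1$ to level $k$}
Choose small numbers $\theta$ and $\eta\le2^{-k}$, with $\eta$ less than all the ages on the old cells. Choose $\beta$ with $\beta'=1$ on $[\theta,1-\theta]$; the product of $\mu-\frac12$ and a symmetric unimodal cutoff will do. The amplitude $a=a_k$ is chosen last, and $\delta=a^5$.

Fill the interiors of the old cells, up to a small area, with disjoint rectangles $[t_1,t_1+\eta]\times[\nu,\nu+\delta]$. There are at most $1/(\eta\delta)$ of them. For each one consider the modified fan with $\tau=t_1-t_*-\eta$. Switch it on at a time $t_0\in t_1+\eta[\theta,2\theta]$, and switch it off at a time $t_0\in t_1+\eta[1-2\theta,1-\theta]$. Condition \eqref{eq:param} holds for both switches.

These times can be chosen so that (S) holds. The compact set $K_{k-1}$ has positive distance from the old strips, and the new points $z_g$ lie within $C\delta$ of it. So for small $a$ there is no conflict with an old switch. Now choose the new times one after another. As $z_0$ moves along an edge of speed $\nu\in[2,3]$, every $L(z_g)$ changes at a rate of modulus at least $\frac12$. Each new switch already placed thus forbids a set of times of measure at most $Ca^{11/2}$. In total the forbidden measure is at most $C\sqrt a/\eta$, which is less than $\theta\eta$ for small $a$.

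Let $w_k$ be the modified fan in the part of each tube between its two arcs, and let $w_k=w_{k-1}$ elsewhere. Then
\begin{equation}\label{eq:close}
|w_k-w_{k-1}|\le a_k^5 .
\end{equation}
The smaller rectangles
\[
[t_1+3\theta\eta,\ t_1+(1-3\theta)\eta]\times[\nu+\theta\delta,\ \nu+(1-\theta)\delta]
\]
parametrize regions where $w_k$ is a fan of age between $\eta$ and $2\eta$.

It remains to avoid the new strips, whose total width is at most $C\sqrt a/\eta$. A segment $\mu=\text{const}$ in a smaller rectangle is mapped to a straight segment of speed $\mu\in[2,3]$, which spends a time at most $C\sqrt a/\eta$ in them. Hence only a fraction $C\sqrt a/\eta^2$ of the rectangle is mapped into the new strips. The rest is relatively open. We take as new cells finitely many disjoint closed rectangles that almost fill it. This gives (C). All the losses of area are small if $\theta$, $\eta$ and then $a$ are small, so \eqref{eq:nested} holds too.

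\step{3}{The amplitudes and the flux}
By (2) and (4) of Proposition~\ref{P:cascade}, there is $T_\kappa\ge20$ with the following property: for $t\ge T_\kappa$ all components of $(Y^p,Z^p)$ are so small that $h$ and $b$ vanish at every vector with components of that size. In Step 2 we also require
\begin{equation}\label{eq:ak}
a_k\le2^{-k}\kappa,\qquad \sqrt{a_k}\,|\log a_k|\le2^{-k},\qquad 4T_\kappa\sqrt{a_k}\le1 .
\end{equation}

Give the switches of level $k$ the tag $4^{-k}$ if they are on, and $2\cdot4^{-k}$ if they are off. To a switch $g$ attach the parameter
\[
p_g=(\text{tag},\nu,A,\tau)\in[0,3]^4 .
\]
Fix cutoff functions with disjoint supports, each equal to $1$ at one tag. Multiply the function $(\fb_0,\fb_1,\fb_2)$ of each level and type by the cutoff of its tag. By Proposition~\ref{P:switch}(4), we may take $a_k$ so small that the two products of level $k$ have $C^{k+2}$ norm at most $2^{-k-1}\kappa/C_\kappa$.

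The sum of all the products is then a smooth function $\fb(z,p)$. Proposition~\ref{P:cascade}(3) turns it into a map $b$ with $\|b\|_{C^2}\le\kappa$. The flux is now defined, and it satisfies \eqref{eq:unif} by Lemma~\ref{L:flux}.

\step{4}{The weak solution}
Let $v^g$ be the pulse of the switch $g$, and let $(Y^g,Z^g)(z)=(Y^{p_g},Z^{p_g})((z-z_g)/\rho_g)$. The forcing terms in \eqref{eq:switch} for this switch are exactly $b_i(Y^g)$. Define
\[
(v,Y,Z)=\sum_g(v^g,Y^g,Z^g),\qquad w=\lim_kw_k,\qquad u=w+v^3+b_1(Y).
\]
By (S), the terms of the sum have disjoint supports in each component. Hence $|U-U_*|\le C\kappa$. Also $\sum_gR_g<\infty$, by (S) with $L=t$. The sum therefore converges in $L^1(\R)$ uniformly in time, and $U\in C([0,1];L^1_{\loc})$. All the $t_g$ are positive, so $U(0)=(w_0(0),0,0,0)$. This proves (1).

We claim that
\begin{equation}\label{eq:add}
h(Y)=\sum_gh(Y^g),\qquad h(-Z)=\sum_gh(-Z^g),\qquad b(Y)=\sum_gb(Y^g),
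\end{equation}
with at most one nonzero term at each point. By \eqref{eq:ak}, the triangle
\[
\{|x-x_g|\le2(t-t_g)\le2T_\kappa\rho_g\}
\]
lies in every strip of $g$. On this triangle the contributions of all other switches vanish, by (S). Outside all the triangles, every term in \eqref{eq:add} is zero by the choice of $T_\kappa$. This proves the claim.

Equations \eqref{eq:v}--\eqref{eq:Z} now follow by summation. The function $w_k$ solves Burgers' equation off the arcs, so \eqref{eq:switch} gives
\[
\Big(w_k+\sum\big((v^g)^3+b_1(Y^g)\big)\Big)_t+\Big(\tfrac12w_k^2+\sum\big(\tfrac34(v^g)^4+b_2(Y^g)\big)\Big)_x=0,
\]
where the sums run over the levels up to $k$. Bounded convergence yields \eqref{eq:u}.

\step{5}{The total variation}
By the two propositions, the variation of $(v^g,Y^g,Z^g)$ at time $t$ is at most $C\rho_g/(\rho_g+|t-t_g|)$. At most one switch has $|t-t_g|\le R_g$, and it contributes at most $C$. For the other switches of level $k$, the times $t_g\in[0,1]$ are at distance more than $R_g$ from $t$ and from each other. Their contribution is bounded by a harmonic sum, hence by
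\[
C\frac{\rho_g}{R_g}\big(1+|\log R_g|\big)\le C\sqrt{a_k}\,|\log a_k|\le C2^{-k}.
\]
Thus $\TV(v,Y,Z)(t)\le C$.

The function $w_k(t,\cdot)$ takes values in $[2,2+\kappa]$ and is nondecreasing between the arcs. An arc of level $i$ carries a jump of size at most $a_i^5$, and it lies within a time $4a_i^5$ of $t_g$. By (S), at most $Ca_i^{-1/2}$ arcs of level $i$ are present at any time. So $\TV w_k(t)\le\kappa+C\sum_ia_i^4\le C$, and the same bound holds for $w$. This proves (2), after increasing $M$.

\step{6}{Admissibility}
Let $z$ be an approximate jump point of $U$. The Rankine--Hugoniot condition holds there, so Lemma~\ref{L:flux} assigns the jump to one of the coordinates.

If that coordinate were $u$, then $w$ would have an approximate jump with speed close to $2$. By \eqref{eq:close}, $w$ is continuous off the arcs and has one-sided limits on them. The arcs have speed at most $1$, so this case does not occur.

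The coordinate is therefore one of $v,Y_j,Z_j$. Call it $V=\sum_gV^g$. We must show that $V$ does not jump upwards at $z$. Let $L$ be the corresponding form $x$, $c_jt-x$ or $c_jt+x$. The support of $V^g$ lies in the central part of the $L$-strip of $g$, of relative width $11\sqrt{a_g}\le\frac12$.

The point $z$ belongs to at most one $L$-strip. If any other $V^g$ is nonzero somewhere in the disc $B_r(z)$, then $R_g\le Cr$. The strips of these switches are disjoint, and their amplitudes tend to zero with $r$. Their supports thus have density zero at $z$.

It follows that an approximate jump of $V$ at $z$ is an approximate jump of a single $V^g$. This function vanishes for $t\le t_g$ and satisfies $V^g_x\le C/(t-t_g)$ afterwards. Its jumps are therefore downward, and Lemma~\ref{L:flux} gives the Lax inequalities.

\step{7}{The Cantor part}
Let $G=\bigcap G_k$ and $K=\bigcap K_k$, and denote their sections at time $t$ by $G(t)$ and $K(t)$. By (C), $|K_k(t)|\le2^{1-k}\kappa$, so $K(t)$ is a compact null set. The set $K$ meets no arc, so $w$ is continuous at each of its points.

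If $\mu\in G(t)$, there are points $x_k\in K_k(t)$ with $w_k(t,x_k)=\mu$. Any limit point $x$ lies in $K(t)$, and $w(t,x)=\mu$ by uniform convergence. Therefore
\[
|G(t)|\le|w(t,K(t))|\le|D_xw(t)|(K(t)).
\]
The second inequality follows by covering $K(t)$ with open intervals, since on each interval the values at continuity points differ by at most the variation. The measure $D_xw(t)$ has no atoms on the null set $K(t)$. So it has a Cantor part whenever $|G(t)|>0$.

By \eqref{eq:nested}, $|G|\ge(1-\eps)\kappa$, while $|G(t)|\le\kappa$. Hence $|G(t)|>0$ on a set of times of measure at least $1-\eps$. Since $w$ is a smooth function of $U$, the chain rule \cite[Theorem 3.96]{AFP} gives (3). The last assertion follows by slicing \cite[Theorem 3.108]{AFP}. \qed

\section{$\SBV$ regularity at a generic time}\label{S:generic}

Near a constant state, a strictly hyperbolic system generates an $L^1$-Lipschitz semigroup $\mathcal S$ on functions of small variation, with finite speed of propagation \cite{Br,BB}. We use two facts about it.
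\begin{itemize}
\item If all fields are genuinely nonlinear, each trajectory is in $\SBV$ outside a countable set of times \cite[Theorem 1.1]{BC}.
\item An $L^1$-continuous weak solution with values in the domain of $\mathcal S$, whose shocks satisfy Liu's condition, is a trajectory \cite[Theorem 1.1]{BDL}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:generic}]
Choose $\delta_0$ so that, for each state in the closure of the range of $U$, the domain of $\mathcal S$ contains all compactly supported perturbations of that state with variation at most $20\delta_0$.

\step{1}{Local smallness}
The function $t\mapsto\TV U(t)$ is finite and lower semicontinuous. By Baire's theorem its continuity points are dense. The closed set $\mathcal E$ is therefore nowhere dense.

Let $t_0\in(0,1)\setminus\mathcal E$, and let $x_0$ be a continuity point of $U(t_0)$. Choose a compact interval $I$ centred at $x_0$ with $|D_xU(t_0)|(I)\le\delta_0$. For $t$ close to $t_0$, the total variation exceeds its value at $t_0$ by less than $\delta_0$. By lower semicontinuity, the variation on $\R\setminus I$ falls short of its value at $t_0$ by less than $\delta_0$. Hence $|D_xU(t)|(I)\le3\delta_0$ for $t$ close to $t_0$.

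\step{2}{Comparison with the semigroup}
Let $\widetilde U(t)$ equal $U(t)$ on $I$ and $U(t_0,x_0)$ elsewhere. For $t$ close to $t_0$, this is an $L^1$-Lipschitz curve in the domain of $\mathcal S$. Take $t_1<t_0$ close to $t_0$. Take intervals $I_t$, compactly contained in the interior of $I$, which shrink faster than the speed of propagation, with $x_0$ interior to $I_{t_0}$. The standard error formula on a domain of determinacy \cite{Br,BB} reads
\[
\|U(t)-\mathcal S_{t-t_1}\widetilde U(t_1)\|_{L^1(I_t)}\le L\int_{t_1}^t\liminf_{s\downarrow0}\frac1s\|U(\tau+s)-\mathcal S_s\widetilde U(\tau)\|_{L^1(I_{\tau+s})}\,d\tau .
\]
The proof in \cite[\S 2]{BDL} consists in showing that this error rate vanishes for almost every $\tau$. It compares the solution, interval by interval, with Riemann problems and linear problems, and it uses the equation only near the interval concerned. It thus applies on $I_\tau$. So $U$ agrees with a trajectory of $\mathcal S$ in a neighbourhood of $(t_0,x_0)$.

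\step{3}{Conclusion}
Countably many of these neighbourhoods cover all such points $(t_0,x_0)$. By \cite{BC}, each of them contains a Cantor part at only countably many times. At a time $t\in(0,1)\setminus\mathcal E$, the points left uncovered are jumps of $U(t)$. They form a countable set and carry no Cantor part.
\end{proof}

\appendix

\section{Construction of the cascade}\label{S:cascade}

We prove Proposition~\ref{P:cascade}. The solution is a sequence of wave packets that move alternately to the right and to the left. The values of a packet determine the position, the phases and the parameters. This allows us to choose $h$ so that each packet generates the next, larger one.

\subsection{A packet whose values determine the position}
Let $\Lambda=3+2\sqrt2$ and $\omega=(1,\Lambda)$. Since $\Lambda^{-1}=6-\Lambda$,
\begin{equation}\label{eq:unit}
\Lambda^{-1}\omega=B\omega,\qquad B=\begin{pmatrix}6&-1\\1&0\end{pmatrix}.
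\end{equation}
The matrix $B$ acts on $\T^2=(\R/2\pi\mathbb Z)^2$. This will make the phases of the larger packet functions of those of the smaller one.

Let $\alpha\in C^\infty(\R)$ be positive on $(10,11)$ and zero elsewhere. For $(\xi,\theta,q)\in\R\times\T^2\times\R^5$ put
\[
\Xi(\xi,\theta,q)=\alpha(\xi)\big(e^{i\theta_1},\,e^{i\theta_2},\,\xi e^{i\theta_1},\,qe^{i\theta_1}\big)\in\mathbb C^8=\R^{16}.
\]
Where $\alpha>0$, the argument $(\xi,\theta,q)$ can be recovered smoothly from any positive multiple of $\Xi$.

On the $11$-dimensional manifold $\mathcal M=\R^2\times\T^2\times\T^2\times\R^5$, with points $m=(z,\vartheta',\vartheta'',q)$, define
\[
\pi_j(m)=\big(\xi_j,\ (4800+j)\vartheta'-\vartheta'',\ q\big),\qquad \xi_j\doteq c_jt-x .
\]
Each pair $(\pi_j,\pi_{j+1})$ is an injective immersion. The physical plane enters through
\[
\iota(z,q)=\Big(z,\frac{\omega t}{4800\kappa},\frac{\omega x}\kappa,q\Big),\qquad\text{so that}\quad\pi_j(\iota(z,q))=\Big(\xi_j,\frac{\omega\xi_j}\kappa,q\Big).
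\]
Let $\mathcal O\subset\mathcal M$ be the open set where $10<\xi_j<11$ for all $j$.

\begin{lemma}\label{L:generic}
There are $\mathbf n_1,\dots,\mathbf n_{48}\in\R^{16}$ such that the map $F=(\mathbf n_j\cdot\Xi\circ\pi_j)_j:\mathcal M\to\R^{48}$ has the following properties at every $m\in\mathcal O$:
\begin{enumerate}
\item[(a)] $dF(m)$ is injective;
\item[(b)] $F(m)\ne\sigma F(m')$ for all $m'\in\mathcal M\setminus\{m\}$ and $\sigma\in[0,1]$;
\item[(c)] at most $11$ components of $F(m)$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Whitney's dimension count. Let $E_1,\dots,E_k:\mathcal X\to\R^{16}\setminus\{0\}$ be smooth, with $\dim\mathcal X<k$. The tuples $(\mathbf n_j)_{j\le k}$ for which all the $\mathbf n_j\cdot E_j$ vanish at a common point form a null set. Indeed, this set is the smooth image of a manifold of dimension $\dim\mathcal X+15k<16k$.

For (b), the triples $(m,m',\sigma)$ form a manifold of dimension $23$. At least one of any two consecutive vectors $\Xi(\pi_jm)-\sigma\Xi(\pi_jm')$ is nonzero. So the manifold is covered by finitely many open sets, on each of which $24$ of these vectors do not vanish, and the count applies.

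For (a), apply the same argument to the derivatives of $\Xi\circ\pi_j$ on the unit tangent bundle of $\mathcal O$, which has dimension $21$. For (c), take $\mathcal X=\mathcal O$ and any $12$ of the maps $\Xi\circ\pi_j$.
\end{proof}

\subsection{The model packet}
Let $q\in[-1,4]^5$ and $T=4800$. Let $H_j(\xi,\theta,q)$ be the trigonometric polynomial in $\theta$, with zero mean, that solves $-\omega\cdot\partial_\theta H_j=\mathbf n_j\cdot\Xi$. Choose $C_0$ so large that $H_j+C_0\alpha\ge0$. With $\mathcal D=\omega\cdot\partial_\theta+\kappa\partial_\xi$, consider
\[
\partial_t\Phi_j+\tfrac\gamma2(\mathcal D\Phi_j)^2=0,\qquad \Phi_j|_{t=0}=H_j+C_0\alpha .
\]
For small $\gamma$, the method of characteristics gives a solution on $0\le t\le T$, supported in $10\le\xi\le11$. It is smooth in all variables, including $\kappa\in[0,1]$, and it tends to its initial datum in $C^\infty$ as $\gamma\to0$.

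The function $\psi_j(z;q)=\kappa^2\Phi_j(t,\xi_j,\omega\xi_j/\kappa,q)$ solves
\[
\psi_t+c_j\psi_x+\tfrac\gamma2\psi_x^2=0 .
\]
Continue it beyond $T$ as a viscosity solution. The Hopf--Lax formula gives $0\le\psi_j(t,x)\le\psi_j(0,x-c_jt)$. So $\psi_j$ stays supported in the strip $10\le\xi_j\le11$ for all time.

Let $\chi_1:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,10.4]$ and to $1$ on $[10.6,\infty)$. Put $\chi(z)=\chi_1(\Lambda(t+x))$ and
\[
y_j=(\chi\psi_j)_x,\qquad P_j=-(\chi\psi_j)_t-c_jy_j-\tfrac\gamma2y_j^2 .
\]
Then
\begin{equation}\label{eq:packet}
(y_j)_t+\big(c_jy_j+\tfrac\gamma2y_j^2+P_j\big)_x=0 .
\end{equation}
Since $(1+c_j)t=\xi_j+(t+x)$, on the strip we have $\chi=0$ for $t\le3$ and $\chi=1$ for $t\ge6.5$. We extend $y$ and $P$ by zero to negative times. The packet $y$ is supported in $|x|\le2t$, and
\begin{equation}\label{eq:suppP}
\supp P\subset\{10.4\le\Lambda(t+x)\le10.6,\ 3\le t\le6.5\}.
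\end{equation}

For $t\le7$ we have $|y_j|\le C\kappa$ and $|\partial_xy_j|\le C$. For $t\ge7$ the maximum principle and Oleinik's inequality $\partial_xy_j\le1/(\gamma t)$ apply. The strip has width one, so, with constants depending on $\gamma$ but not on $\kappa$,
\begin{equation}\label{eq:decay}
|y_j|\le C\kappa,\qquad\partial_xy_j\le C/t,\qquad\TV y_j(t)\le C/t .
\end{equation}

For $0\le t\le T$ we can write $y=\kappa F^\kappa\circ\iota$ and $P=\kappa^2P^\kappa\circ\iota$, where
\[
F_j^\kappa=-\chi\,\mathcal D\Phi_j+\kappa\chi_x\Phi_j,\qquad
P_j^\kappa=-(1+c_j)\chi_x\Phi_j+\tfrac\gamma2\big(\chi(\mathcal D\Phi_j)^2-(F_j^\kappa)^2\big).
\]
Here $\Phi_j$ and $\mathcal D\Phi_j$ are evaluated at $(t,\pi_jm)$. These functions of $m$ have derivatives bounded uniformly in $\kappa$, and $P^\kappa$ also satisfies \eqref{eq:suppP}. Moreover $F^\kappa\to\chi F$ in $C^\infty$ as $\gamma,\kappa\to0$.

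\subsection{Definition of the coupling}
Let $S(t,x)=(\Lambda t,-\Lambda x)$ and
\[
\Sigma=\{10.4\le t-x\le10.6,\ 7\le t\le38\}.
\]
The set $\Sigma$ contains $\mathcal Q$, and it contains the image under $S$ of the right-hand side of \eqref{eq:suppP}. On $\Sigma$ we have $10.4\le\xi_j\le10.98$ for all $j$, and $\chi=1$ near $\Sigma$. Put
\[
\mathcal L=\{m:\ 0\le t\le T,\ q\in[0,3]^5\},\qquad\mathcal K=\{m\in\mathcal L:\ z\in\Sigma\}.
\]
Let $\mathcal N\subset\R^{48}$ be the closed cone of vectors with at least $12$ zero components.

\begin{lemma}\label{L:decode}
There are a neighbourhood $\mathcal V$ of $\mathcal K$, as small as we wish, and $\gamma>0$ such that the following holds for all small $\kappa$. If $\Pi$ is smooth on $\mathcal L\cup\mathcal V$ and vanishes on $\mathcal L\setminus\mathcal K$, there is $\Pi^\sharp\in C_c^\infty(\R^{48})$ with
\[
\Pi^\sharp(y(z;q))=\Pi(\iota(z,q))\qquad\text{for }0\le t\le T,\ q\in[0,3]^5 .
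\]
It vanishes on $\mathcal N$ and on the ball of radius $\kappa/C$, and $|D^k\Pi^\sharp|\le C\kappa^{-k}\|\Pi\|_{C^2(\mathcal V)}$ for $k\le2$.
\end{lemma}

\begin{proof}
Take an open set $\mathcal V\Subset\mathcal O$ containing $\mathcal K$, near whose closure $F^\kappa$ is defined and $\chi=1$. By (a) and (b), $F$ embeds a neighbourhood of $\overline{\mathcal V}$. It has a smooth left inverse $\Psi$ on a tubular neighbourhood of the image. For small $\gamma$ and $\kappa$, the map $\Psi\circ F^\kappa$ is $C^2$-close to the identity. Hence $\Psi^\kappa=(\Psi\circ F^\kappa)^{-1}\circ\Psi$ is a left inverse of $F^\kappa$ on $\mathcal V$, with uniform $C^2$ bounds.

The set $(\chi F)(\mathcal L\setminus\mathcal V)$ is compact, because $F$ has compact support in $\mathcal L$. By (b) and (c), the compact set $F(\mathcal K)$ meets neither this set nor $\mathcal N$. Choose a cutoff $\zeta$, equal to $1$ near $F(\mathcal K)$, whose support avoids both sets and is mapped into $\mathcal V$ by $\Psi$. For small $\gamma$ and $\kappa$, the function $\zeta\circ F^\kappa$ equals $1$ on $\mathcal K$ and $0$ on $\mathcal L\setminus\mathcal V$. Then
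\[
\Pi^\sharp(Y)=\zeta(Y/\kappa)\,\Pi\big(\Psi^\kappa(Y/\kappa)\big)
\]
has the required properties. It vanishes on a ball of radius $\kappa/C$ because $0\in\mathcal N$.
\end{proof}

From now on $\gamma$ is fixed. Write $q=(s,p)\in\R\times\R^4$. The variable $s$ is a counter: it doubles from one packet to the next, and the cascade stops at $s=1$. Let $\zeta_0$ be smooth, equal to $1$ for $s\le\frac12$ and to $0$ for $s\ge1$. Define $h=\Pi^\sharp$, where
\[
\Pi(m)=\kappa^2\zeta_0(s)\,P^\kappa\big(S^{-1}z,\ B\vartheta',\ -B\vartheta'',\ 2s,\ p\big).
\]
This function vanishes on $\mathcal L\setminus\mathcal K$ by \eqref{eq:suppP}. The lemma gives $|Dh|\le C\kappa$ and $|D^2h|\le C$. Given $\fb$, define $b=\Pi^\sharp$ with $\Pi(m)=(1-\zeta_0(s))\,\fb(z,p)$. By \eqref{eq:unit}, for $0\le t\le T$ and $q\in[0,3]^5$,
\begin{equation}\label{eq:reproduce}
h(y(z;s,p))=\zeta_0(s)\,P(S^{-1}z;2s,p),\qquad b(y(z;s,p))=(1-\zeta_0(s))\,\fb(z,p).
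\end{equation}

\subsection{Proof of Proposition~\ref{P:cascade}}
For $k\ge0$ put
\[
y^{(k)}(z)=y(S^kz;2^{-k},p),\qquad P^{(k)}(z)=P(S^kz;2^{-k},p),
\]
and set
\[
Y^p=\sum_{k\text{ even}}y^{(k)},\qquad Z^p=-\sum_{k\text{ odd}}y^{(k)} .
\]
The function $y_j^{(k)}$ is supported where $c_jt-(-1)^kx\in\Lambda^{-k}[10,11]$. In each component the terms therefore have disjoint supports, and the sums converge in $L^1(\R)$ uniformly in time. This gives (1). Property (2) follows from \eqref{eq:decay}, since
\[
\sum_{k\ge0,\ \Lambda^kt\ge3}\frac1{\Lambda^kt}\le\frac C{1+t}.
\]
Property (4) is part of Lemma~\ref{L:decode}.

Rescale \eqref{eq:packet} and sum over $k$. We find that \eqref{eq:Y}, \eqref{eq:Z} and (3) reduce to
\begin{equation}\label{eq:closure}
h(Y^p)=\sum_{k\text{ odd}}P^{(k)},\qquad b(Y^p)=\fb(\cdot,p),\qquad h(-Z^p)=\sum_{k\text{ even}}P^{(k)} .
\end{equation}
We must check that the remains of old packets do not activate $h$ or $b$. Fix $z$ with $t>0$. Call $j$ \emph{occupied} if $\xi_j(z)\in\Lambda^{-k}[10,11]$ for some even $k\ge0$.

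Suppose first that at least $12$ indices are not occupied. Then $Y^p(z)\in\mathcal N$, and $z$ belongs to no set $S^{-k}\Sigma$ with $k$ even. Both sides of the first two identities in \eqref{eq:closure} vanish.

Otherwise at least $37$ indices are occupied. Let $k$ be the least even exponent that occurs. The numbers $\Lambda^k\xi_j(z)$ form an arithmetic progression with step $\Lambda^kt/4800$. Its occupied terms lie in $(0,\frac13]\cup[10,11]$, and at least one lies in $[10,11]$. One of the two intervals contains $19$ terms, so the step is at most $\frac1{18}$.

Consequently $\Lambda^kt\le T$. Also, the whole progression has length less than $3$, so no other exponent occurs. Hence $Y^p(z)=y^{(k)}(z)$, and $z\notin S^{-k'}\Sigma$ for even $k'\ne k$. By \eqref{eq:reproduce},
\[
\big(h(Y^p(z)),\,b(Y^p(z))\big)=
\begin{cases}
(P^{(k-1)}(z),\,0)&\text{if }k\ge2,\\
(0,\,\fb(z,p))&\text{if }k=0.
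\end{cases}
\]
This proves the first two identities. The third follows by the same argument with odd exponents and with $c_jt+x$ in place of $\xi_j$. \qed

\section{Construction of the pulse}\label{S:switch}

We prove Proposition~\ref{P:switch}. The upper sign refers to a switch on, the lower sign to a switch off.

\step{1}{The arc}
Write $\alpha=t-t_*$, $\xi=(x-x_*-\nu\alpha)/\delta$ and $\mu=(\widetilde w-\nu)/\delta$. Then \eqref{eq:modfan} becomes $\xi=\alpha\mu-\tau\beta(\mu)$, and the tube is $0\le\xi\le\alpha$. Put
\[
E(\xi,\alpha,\tau)=\int_{-\infty}^\xi\Big(\mu(\xi')-\frac{\xi'}\alpha\Big)d\xi'=\frac\tau\alpha\int_{-\infty}^{\mu}\beta\,(\alpha-\tau\beta').
\]
This function is smooth for $\alpha>\tau$. Since $\int\beta=0$, it has compact support in $0<\xi<\alpha$. The function $\Delta=\delta^2E$ satisfies
\begin{equation}\label{eq:pot}
\Delta_x=\widetilde w-w,\qquad\Delta_t=-\tfrac12(\widetilde w^2-w^2).
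\end{equation}

Introduce coordinates $(s,y)$ by $t=t_0+\delta s$, $x=x_0+a\delta y$. For small $a$ and $-2\le s\le1$, the equation
\begin{equation}\label{eq:X}
X(s)=\mp\tfrac a4\,E\big(aX(s)-\nu s,\ A+\delta s,\ \tau\big)
\end{equation}
has a unique solution, by contraction. It is smooth in $s$ and in $(\nu,A,\tau)$ on a fixed neighbourhood of the compact set \eqref{eq:param}, and it is $O(a)$ in every $C^k$. It vanishes outside $[-1,0]$, because $\nu\ge2\ge A$. We extend it by zero.

Let $\Gamma(t)=x_0+a\delta X(s)$. The arc is the part of this curve inside the tube; on the rest of the curve $X=0$. Property (1) follows. Since $\delta=a^5$, equation \eqref{eq:X} says that $\pm\Delta(t,\Gamma)+4a^3(\Gamma-x_0)=0$. Differentiating and using \eqref{eq:pot}, we get
\begin{equation}\label{eq:defect}
[\tfrac12W^2]-\dot\Gamma[W]=\mp\frac d{dt}\Delta(t,\Gamma(t))=4a^3\dot\Gamma .
\end{equation}

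\step{2}{A shock along the arc}
Fix a smooth odd function $\widehat V_0$, supported in $[-5,5]$, which is nondecreasing on $(-\infty,-1]$, equal to $1$ on $[-4,-1]$ and concave on $[-1,0]$. Solve $\widehat V_s+\widehat V\widehat V_y=0$ with this datum at $s=-3$.

For $y<0$, the map $y\mapsto y+(s+3)\widehat V_0(y)$ has positive derivative wherever it is negative. This is clear for $y\le-1$, and it follows from concavity on $[-1,0]$. So characteristics do not meet before they reach the axis $y=0$. The entropy solution is thus odd, supported in $|y|\le5$, and smooth off the axis. Its traces on the axis are $1$ and $-1$ for $-2\le s\le1$.

Now replace the two characteristics that reach the axis at a time $\sigma\in[-1,0]$ by the segments
\[
y=X(\sigma)+(s-\sigma)(X'(\sigma)+e),\qquad-3\le s\le\sigma,\qquad e\in\{1,-1\},
\]
and let them carry the values $X'(\sigma)+e$. The derivative of $y$ with respect to $\sigma$ is $-e+O(a)$. So the segments do not cross, and they join the unchanged characteristics smoothly at $\sigma=-1$ and $\sigma=0$.

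We obtain an entropy solution $\widehat V$ whose only shock is $y=X(s)$. It is supported in $|y|\le5$ and is odd for $s\ge0$. Its datum at $s=-3$ is $\widehat V_0+O(a)$ in every $C^k$, jointly in $y$ and the parameters. Hence $\widehat V$ is smooth, with uniform bounds, on a fixed initial time interval. Oleinik's inequality gives $\widehat V_y\le C/(s+4)$.

Let $V(t,x)=a\widehat V(s,y)$, which also solves Burgers' equation. The distribution $(V^3)_t+(\frac34V^4)_x$ is concentrated on the shock. For $s\notin[-1,0]$ it vanishes, because the shock is stationary with opposite traces. For $s\in[-1,0]$ the left and right traces are $\dot\Gamma+a$ and $\dot\Gamma-a$, so its density with respect to $dt$ is
\begin{equation}\label{eq:dissip}
\int_{\dot\Gamma+a}^{\dot\Gamma-a}3r^2(r-\dot\Gamma)\,dr=-4a^3\dot\Gamma .
\end{equation}
This is the opposite of \eqref{eq:defect}, and its integral in time is zero. Since $\widehat V$ is eventually odd, it follows that
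\begin{equation}\label{eq:moments}
\int V\,dx=\int V^3\,dx=0\qquad\text{for }-3\le s\le-1 .
\end{equation}

\step{3}{Creating the pulse}
In the coordinates $(t',x')=(z-\bar z)/\rho$ we have
\[
V=a\widehat V\big(-3+100a(t'-20),\ 100(x'-9.5)\big),\qquad t'\ge20 .
\]
Let $\chi_0(t')\in[0,1]$ be smooth, equal to $0$ for $t'\le20.01$ and to $1$ for $t'\ge20.04$. Define $v=\chi_0V$ and
\begin{align*}
\fb_0&=\tfrac12(\chi_0-\chi_0^2)V^2-\chi_0'\int_{-\infty}^{x'}V,\\
\fb_1&=(\chi_0-\chi_0^3)V^3,\\
\fb_2&=\tfrac34(\chi_0-\chi_0^4)V^4-\chi_0'\int_{-\infty}^{x'}V^3 .
\end{align*}
By \eqref{eq:moments}, these functions are supported in $\mathcal Q$. They involve $\widehat V$ only for $s\le-3+5a$, where it is uniformly smooth. So they are $O(a)$ in every $C^k$, and a cutoff in the parameters gives (4).

A direct computation shows that the left-hand sides of \eqref{eq:switch} are
\[
\chi_0\big(V_t+(\tfrac12V^2)_x\big)=0\qquad\text{and}\qquad\chi_0\big((V^3)_t+(\tfrac34V^4)_x\big).
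\]
Since $\chi_0=1$ on the arc, \eqref{eq:defect} and \eqref{eq:dissip} give (2).

Finally, $|v|\le2a$, and $v$ is supported in $t'\ge20$, $|x'|\le11$. Where $v$ is not zero,
\[
v_x\le\frac C{\delta(s+4)}=\frac C{\delta-20\rho+t-\bar t}\le\frac C{\rho+t-\bar t},
\]
because $\delta\ge21\rho$ for small $a$. This is (3). \qed

\end{document}
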